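\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\kb}[2]{|#1\rangle\langle #2|}

\title{Completion of mutually unbiased bases with deficiency $k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A set of $d+1-k$ mutually unbiased bases of $\C^d$ is said to have deficiency $k$.
Weiner proved that a set of deficiency $1$ can always be completed.
For nets, Shrikhande and Bruck proved the corresponding statement for every fixed deficiency and large order. Whether their theorems hold for mutually unbiased bases is open.

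We prove an exact completion theorem for every fixed $k$ and large $d$, assuming two inequalities on the eigenvalues of the entrywise square of the Gram matrix.
There are then exactly $kd$ lines unbiased to all the bases, and they complete the bases to a weighted projective $2$-design.
For $k=2$ they form two mutually unbiased bases, and the inequalities characterize completability by a pair of bases that is not nearly real.
The problem without these inequalities remains open.
\end{abstract}

\section{Introduction}
Two unit vectors $x,y\in\C^d$ are unbiased if $|\ip xy|^2=1/d$.
Orthonormal bases are mutually unbiased if any two vectors from different bases are unbiased.
There are at most $d+1$ such bases, and this bound is attained when $d$ is a prime power \cite{WF}.
A set attaining it is called complete, and a set of $d+1-k$ bases has deficiency $k$.
Unit vectors $x$ with weights $c_x>0$ form a weighted projective $2$-design if
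\[
\sum_x c_x\,xx^*\otimes xx^*=I+F,
\]
where $F$ is the flip of $\C^d\otimes\C^d$.
A complete set is such a design with all weights $1$ \cite{KR}.

The combinatorial counterpart of a set of mutually unbiased bases is a net.
Shrikhande \cite{Sh} proved that a net of deficiency $2$ and order other than $4$ extends to an affine plane.
Bruck \cite{Br} did the same for every fixed deficiency and large order, and Metsch \cite{Me} improved the threshold.

For bases, Weiner \cite{We} proved completion at deficiency $1$.
Nietert, Szil\'agyi and Weiner \cite{NSW} proved that a completion, if it exists, is unique for $k\le\sqrt d$.
Some sets of deficiency $2$ in the dimensions $4,9,25,49,121$ cannot be completed \cite{MBGW,Th}.
Finding unbiased vectors and assembling them into bases are separate problems, as Sun \cite{Sun} stresses.
The closest results for equiangular lines are the gap theorem of Fickus, Jasper and Mixon \cite{FJM} and the completion theorem of Djaljapayan, Liao and Yu \cite{DLY}.
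In \cite{We,FJM,DLY}, the space of matrices left over by the given lines has dimension at most $d$. Here it has dimension about $kd$.

Let $G$ be the Gram matrix of the vectors in a set $\mathcal B$ of deficiency $k$.
Let $\theta_1\ge\theta_2\ge\cdots$ be the eigenvalues of the entrywise square $G\circ G$, and put $D=d(d+1)/2$.
Fix $k\ge2$ and $\delta>0$, and let $d$ be large. We prove the following.

If
\begin{equation}\label{hyp}
\theta_1\le2\qquad\text{and}\qquad\theta_{D-kd+1}\le2-\delta,
\end{equation}
then exactly $kd$ lines are unbiased to all bases of $\mathcal B$. With suitable weights they complete $\mathcal B$ to a weighted projective $2$-design (Corollary~\ref{cor1}).

For $k=2$, condition \eqref{hyp} holds if and only if $\mathcal B$ is completed by two bases whose transition matrix $H$ satisfies $\|H\circ H\|_\infty\le1-\delta$ (Corollary~\ref{cor2}).
This operator norm is always at most $1$. It equals $1$ exactly when $H$ becomes real after its rows and columns are multiplied by phases.

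These results fall short of a full analogue of Bruck's theorem in two ways.
First, we assume \eqref{hyp}, of which only the first inequality is necessary for every completion.
Secondly, for $k\ge3$ we do not show that the new lines split into bases.
Section~5 shows that neither inequality can be dropped from an argument that uses only the leftover space.

The proof treats the leftover space as an almost commutative, almost associative algebra.
Section~3 finds all its approximate rank-one idempotents, and Section~4 shows that they can be made exact.
The symmetry that we call flatness is the complex form of the one used in \cite{DLY}.
The passage from approximate to exact algebras is in the spirit of Kitaev \cite{Ki}, and the Gaussian contractions in Lemma~\ref{gauss} are adapted from tensor decomposition \cite{MSS}.
We use no theorem from these three papers.

\section{Preliminaries}
We write $\|\cdot\|$, $\|\cdot\|_\infty$ and $\|\cdot\|_1$ for the Hilbert--Schmidt, operator and trace norms, both for matrices and for operators on $M_d=M_d(\C)$.
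The inner product on $M_d$ is $\ip XY=\tr X^*Y$.
Put $\eta=d^{-1/2}$.
The symbols $O$ and $o$ refer to $d\to\infty$ and are uniform once $k$ and $\delta$ are fixed.
Error terms are measured in $\|\cdot\|$ unless we say otherwise.

\subsection{Flat operators}
Consider operators $\Phi=\sum_j\phi_j\kb{Y_j}{Y_j}$ on $M_d$, with $\phi_j$ real and $Y_j$ Hermitian. Define
\[
\widehat\Phi=\sum_j\phi_j\,Y_j\otimes Y_j,\qquad \Phi^\sharp(X)=\sum_j\phi_j\,Y_jXY_j .
\]
Both operations preserve $\|\cdot\|$, and $\widehat{\Phi^\sharp}=F\widehat\Phi$.
We call $\Phi$ \emph{flat} if $\Phi^\sharp=\Phi$. In that case
\begin{equation}\label{flat}
\ip{vw^*}{\Phi(vw^*)}=\ip{vv^*}{\Phi(ww^*)}=\ip{v\otimes w}{\widehat\Phi(v\otimes w)}
\end{equation}
for all $v,w\in\C^d$.
The operator $\kb{xx^*}{xx^*}$ is flat. So is $\mathrm{id}+\kb II$, whose transform is $I+F$.

Let $W$ be a $*$-closed space of traceless matrices, and put $U=W+\C I$.
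Let $E_W,E_0,E_U,E_\perp$ be the orthogonal projections onto $W,\C I,U,U^\perp$.
We call $W$ a \emph{$k$-residual} if it has dimension $n=k(d-1)$ and
\[
\Psi=E_W+kE_0
\]
is flat. We write $R=\widehat\Psi$ and consider the condition
\begin{equation}\label{hypR}
R\ge0,\ \text{ and $R$ has at least $kd$ eigenvalues }\ge\delta .
\end{equation}

\begin{lemma}\label{mub}
Let $\mathcal B$ have deficiency $k$, and let $W$ be the orthogonal complement of the matrices $bb^*$, where $b$ runs over the vectors of $\mathcal B$.
Then $W$ is a $k$-residual, and \eqref{hyp} is equivalent to \eqref{hypR}.
A unit vector $v$ is unbiased to all bases of $\mathcal B$ if and only if $vv^*\in U$.
\end{lemma}
\begin{proof}
For one basis, $\sum\kb{bb^*}{bb^*}$ is the projection onto its diagonal algebra.
The traceless parts of these algebras are mutually orthogonal.
Hence $\Psi=\mathrm{id}+\kb II-\sum_b\kb{bb^*}{bb^*}$, which is flat, and
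\[
R=I+F-\sum_b bb^*\otimes bb^* .
\]
The vectors $b\otimes b$ have Gram matrix $G\circ G$.
So $R$ has eigenvalues $2-\theta_1,\dots,2-\theta_D$ on the symmetric tensors, and it vanishes on the antisymmetric ones.
Finally, $vv^*\in U$ means that $vv^*-I/d$ is orthogonal to every $bb^*$.
\end{proof}

\subsection{Products in a residual}
From now on $W$ is a $k$-residual.
Let $A_1,\dots,A_n$ be a Hermitian orthonormal basis of $W$, and put $A_0=\sqrt{k/d}\,I$.
Then $\Psi(X)=\sum_{a\ge0}A_aXA_a$, and in particular $\sum_{a\ge0}A_a^2=kI$.
Put $\mu=k(k-1)/d$ and $\lambda=1+k(k-3)/d$.

\begin{lemma}\label{prod}
For every $X\in M_d$,
\begin{align}
\sum_{a,b\ge0}|\tr A_aA_bX|^2&=\ip X{\Psi X}+\mu\|X\|^2,\label{p1}\\
\sum_{a,b\ge1}|\tr A_aA_bX|^2&=\lambda\|E_WX\|^2+\mu\|E_\perp X\|^2+\tfrac nd\|E_0X\|^2.\label{p2}
\end{align}
Moreover, for $X,Y\in U$,
\begin{equation}\label{closed}
\|E_\perp(XY)\|\le k\eta\|X\|\|Y\|.
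\end{equation}
\end{lemma}
\begin{proof}
Using flatness twice, the left side of \eqref{p1} equals
\[
\sum_a\ip{XA_a}{\Psi(XA_a)}=\sum_{a,b}\tr(X^*A_bXA_aA_bA_a)=\sum_b\tr\bigl(X^*A_bX\,\Psi(A_b)\bigr).
\]
Since $\Psi A_0=kA_0$ and $\Psi A_b=A_b$ for $b\ge1$, this gives \eqref{p1}.
Removing the terms with an index $0$ gives \eqref{p2}.
The $A_a$ are orthogonal and have norm at least $1$, so \eqref{p1} on $U^\perp$ gives \eqref{closed} by duality.
\end{proof}

For $a\ge1$ define a self-adjoint operator on $W$ by $T_aX=E_W(A_aX)$.
By \eqref{p2}, $\sum_aT_a^2=\lambda$.

\begin{lemma}\label{comm}
If $R\ge0$, then $\sum_{a,b}\|[T_a,T_b]\|^2=O(1)$.
\end{lemma}
\begin{proof}
Put $t_{abc}=\tr A_aA_bA_c$ for $a,b,c\ge0$.
By \eqref{p1}, $\sum|t_{abc}|^2=kd+k^3-k$.
We have $\tr R=kd$ and $\tr R^2=n+k^2$. Since $\tr R(R-1)^2\ge0$,
\[
\sum t_{abc}^2=\tr R^3\ge2\tr R^2-\tr R\ge kd .
\]
Hence $\sum(\operatorname{Im}t_{abc})^2=O(1)$.
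With $T'_aX=E_W(XA_a)$, this gives $\sum_a\|T_a-T'_a\|^2=O(1)$.

For a unit $X\in W$, associativity in $M_d$ gives
\[
[T_a,T_b']X=E_W\bigl((1-E_W)(A_aX)\,A_b\bigr)-E_W\bigl(A_a\,(1-E_W)(XA_b)\bigr).
\]
Note that $\sum_b\|XA_b\|^2\le k$ and $\sum_{b\ge1}\|E_0(XA_b)\|^2=1/d$, and likewise for $A_aX$.
So \eqref{p2} yields $\sum_{a,b}\|[T_a,T_b']X\|^2=O(1/d)$.
Summing over an orthonormal basis of $W$ gives $\sum\|[T_a,T_b']\|^2=O(1)$.
Finally, $\sum_{a,b}\|[T_a,T_b-T_b']\|^2\le4\lambda\sum_b\|T_b-T_b'\|^2=O(1)$.
\end{proof}

We need one external estimate. It combines the bound for matrix Gaussian series with Gaussian concentration.

\begin{theorem}[{\cite[Theorem 4.1.1]{Tr}, \cite[Theorem 5.6]{BLM}}]\label{tropp}
Let $S_a$ be $n\times n$ matrices with $\sum S_a^*S_a\le1$ and $\sum S_aS_a^*\le1$.
Put $S(z)=\sum z_aS_a$ and $\sigma=\max_{\|z\|=1}\|S(z)\|_\infty$.
For a standard complex Gaussian vector $g$ and $p\ge1$,
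\[
\bigl(\mathbb E\|S(g)\|_\infty^{2p}\bigr)^{1/2p}\le\sqrt{2\log 2n}+C\sigma\sqrt p,
\]
where $C$ is an absolute constant.
\end{theorem}

\section{Approximate idempotents}
In this section we assume only $R\ge0$.
For a unit vector $v$ put $\zeta(v)=\|E_\perp(vv^*)\|$.
We call $v$ \emph{central} if $\zeta(v)\le1/4$ and $v$ is a critical point of $\zeta^2$ on the unit sphere.

\begin{lemma}\label{points}
\begin{enumerate}
\item Let $v$ be central, and put $P=vv^*$, $Z=E_\perp P$, $Q=E_UP$. Then $Zv=\zeta(v)^2v$, $\zeta(v)=O(\eta)$ and $Q^2=P+O(\eta^2)$.
\item If $\zeta(v),\zeta(v')\le\varepsilon$ with $\varepsilon\ge\eta$, then $t=|\ip v{v'}|$ satisfies $t^2(1-t^2)=O(\varepsilon^2)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1): Criticality says that $v$ is an eigenvector of $Z$, and the eigenvalue is $\ip ZP=\zeta^2$.
Hence $Q^2=(1-2\zeta^2)P+Z^2$.
By \eqref{closed}, $k\eta\ge\|E_\perp Q^2\|\ge\zeta(1-2\zeta^2-\zeta)\ge\zeta/2$.

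(2): Let $P=vv^*$ and $P'=v'v'^*$.
By \eqref{closed}, $t\|E_\perp(vv'^*)\|=\|E_\perp(PP')\|=O(\varepsilon)$.
By \eqref{flat}, $\|E_U(vv'^*)\|^2\le\ip P{\Psi P'}=t^2+O(\varepsilon^2)$.
The claim follows because $\|vv'^*\|=1$.
\end{proof}

Cho"ose a maximal family of central vectors $x_1,\dots,x_N$ with $|\ip{x_i}{x_j}|\le1/2$ for $i\ne j$.
By Lemma~\ref{points},
\begin{equation}\label{coh}
|\ip{x_i}{x_j}|=O(\eta)\qquad(i\ne j).
\end{equation}
If $\eta\le\varepsilon=o(1)$, then
\begin{equation}\label{near}
\zeta(v)\le\varepsilon\quad\Longrightarrow\quad|\ip v{x_i}|^2=1-O(\varepsilon^2)\ \text{ for some }i .
\end{equation}
To see this, minimize $\zeta$ on the cap $|\ip v{v'}|^2\ge1/2$.
By Lemma~\ref{points}(2), a minimizer has $|\ip v{v'}|^2=1-O(\varepsilon^2)$. It is therefore interior, and so central.
By maximality and Lemma~\ref{points}, it is within $O(\eta)$ of some $x_i$, up to a phase.

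Let $P_i,Z_i,Q_i$ be the matrices attached to $x_i$, and put
\[
\Psi_0=\sum_i\kb{P_i}{P_i},\qquad\Psi'=\Psi-\Psi_0 .
\]
Both operators are flat. Our aim is to show that $\Psi'$ is small.

\begin{lemma}\label{bessel}
We have $N<2kd$ and
\begin{equation}\label{bes}
\sum_i\kb{Q_i^2}{Q_i^2}\le\Psi+O(\eta^2)\,\mathrm{id}.
\end{equation}
Moreover, $\|\sum P_i\|_\infty=O(1)$, $\|\sum\kb{Z_i}{Z_i}\|_\infty=O(\eta^2)$ and $\Psi'\ge-O(\eta)\,\mathrm{id}$.
\end{lemma}
\begin{proof}
Consider a subfamily with at most $2kd$ members.
For $i\neq j$ we have $\ip{Q_i}{Q_j}=O(\eta^2)$, so the Gram matrix of the $Q_i\otimes Q_i$ has operator norm at most $1+O(d\eta^4)$.
Multiplication $U\otimes U\to M_d$ sends $Q_i\otimes Q_i$ to $Q_i^2$.
Thus \eqref{p1} proves \eqref{bes} for the subfamily.
Taking the trace over $U$ shows that the subfamily has at most $(1+o(1))kd$ members.
So $N<2kd$, and \eqref{bes} holds for the whole family.

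If $\Phi\ge0$, then $\Phi^\sharp(I)\ge0$. Also $\mathrm{id}^\sharp(I)=dI$.
Hence \eqref{bes} gives $\sum Q_i^4\le O(1)I$, while $Q_i^4\ge P_i/2$.
The last two assertions follow from \eqref{bes} and $\sum\|P_i-Q_i^2\|^2=O(\eta^2)$.
\end{proof}

\begin{lemma}\label{nospike}
For every $X\in M_d$, we have $\|\Psi'X\|_\infty=O(\eta^{1/8})\|X\|$.
\end{lemma}
\begin{proof}
Let $P=vv^*$ maximize $\phi=\ip P{\Psi'P}$ over unit vectors $v$, and suppose that $\phi\ge\eta^{1/4}$.
The first variation gives $\Psi'P=\phi P+Y$ with $Yv=0$.

Let $w\perp v$ be a unit vector.
By \eqref{flat}, $\ip w{Yw}=\ip{vw^*}{\Psi'(vw^*)}\ge-O(\eta)$.
Evaluate the maximized quartic at $v+se^{\sqrt{-1}\alpha}w$ and average over $\alpha$. This gives
\[
\phi+4s^2\ip w{Yw}+O(s^4)\le\phi(1+s^2)^2 .
\]
Therefore $\|Y\|_\infty\le\phi/2$.

Put $X=P+Y/\phi$.
Then $\|X\|_\infty=1$, and Lemma~\ref{bessel} gives $\|X\|=O(1/\phi)$ and $\|E_\perp X\|=O(\eta/\phi)$.
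From
\[
X^{j+1}=E_\perp(X^j)X+E_U(X^j)E_\perp(X)+E_U(X^j)E_U(X)
\]
and \eqref{closed}, we get $\|E_\perp X^{j+1}\|\le\|E_\perp X^j\|+O(\eta/\phi^2)$.
For $j=\lceil\log_2d\rceil$ we have $X^j=P+O(1/(d\phi))$.
Hence $\zeta(v)=O(\eta^{1/2}\log d)$.
By \eqref{near}, for some $i$,
\[
\phi\le1+\tfrac{k-1}d-|\ip v{x_i}|^4=O(\eta\log^2d),
\]
a contradiction.

So $\ip{vv^*}{\Psi'(vv^*)}\le\eta^{1/4}$ for every unit $v$.
The Cauchy--Schwarz inequality for the semidefinite operator $\Psi'+O(\eta)\,\mathrm{id}$ gives $|\ip{vv^*}{\Psi'X}|=O(\eta^{1/8})\|X\|$.
\end{proof}

Put $w_i=\gamma E_W(Q_i^2)$, where $\gamma=1-O(\eta^2)$ is chosen by \eqref{bes} so that
\[
K=E_W-\sum_i\kb{w_i}{w_i}\ \ge0 .
\]
Then $w_i=P_i-Z_i-I/d+O(\eta^2)$ and $\|w_i\|^2=1-O(\eta^2)$. By Lemma~\ref{bessel},
\begin{equation}\label{KPsi}
\|K-E_W\Psi'E_W\|_\infty=O(\eta).
\end{equation}

\begin{lemma}\label{gauss}
We have $\tr K=O(\log^4d)$.
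\end{lemma}
\begin{proof}
First,
\begin{equation}\label{KK}
\tr(K-K^2)\le\sum_i\bigl(\|w_i\|^2-\|w_i\|^4\bigr)=O(1).
\end{equation}
The eigenvalues of $w_i$ other than the largest have sum of squares $O(\eta^2)$.
So $\tr w_i^3=1-O(\eta^2)$, and
\[
\sum_a\ip{w_i}{T_aw_i}^2=\|E_W(w_i^2)\|^2\ge(\tr w_i^3)^2/\|w_i\|^2=1-O(\eta^2).
\]
Let $e_{ai}$ be the component of $T_aw_i$ orthogonal to $w_i$.
Since $\sum T_a^2=\lambda$, we get $\sum_a\|e_{ai}\|^2=O(\eta^2)$.
Now $[K,T_a]=\sum_i(\kb{e_{ai}}{w_i}-\kb{w_i}{e_{ai}})$ and $\sum\kb{w_i}{w_i}\le1$, so
\begin{equation}\label{KT}
\sum_a\|[K,T_a]\|^2\le4\sum_{a,i}\|e_{ai}\|^2=O(1).
\end{equation}

Put $S_a=\lambda^{-1/2}KT_a$ and $p=\lceil100\log2n\rceil$.
Give a family of operators indexed by words $a_1\dots a_p$ the norm $(\sum\|\cdot\|^2)^{1/2}$.
This norm does not increase when we multiply, on either side, by $K$ or by $\lambda^{-1/2}T_a$ with a new index $a$.
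By Lemma~\ref{comm} and \eqref{KT}, exchanging two neighbouring factors therefore changes a family of products by $O(1)$.
So for each permutation $\pi$, the family $S_{a_{\pi(1)}}\cdots S_{a_{\pi(p)}}$ is within $O(p^2)$ of the family $\lambda^{-p/2}T_{a_1}\cdots T_{a_p}K^p$. The latter has norm $(\tr K^{2p})^{1/2}$.
The average over $\pi$ of the former families has squared norm $\mathbb E\|S(g)^p\|^2/p!$, by Wick's formula.
Thus
\[
(\tr K^{2p})^{1/2}\le\bigl(\mathbb E\|S(g)^p\|^2/p!\bigr)^{1/2}+O(p^2).
\]

For unit $X,Y\in W$ and unit $z$,
\[
|\ip X{S(z)Y}|=\lambda^{-1/2}\Bigl|\tr\Bigl((KX)^*\sum_az_aA_aY\Bigr)\Bigr|\le\lambda^{-1/2}\|KX\|_\infty .
\]
This is $o(1)$ by Lemma~\ref{nospike}, Lemma~\ref{bessel} and \eqref{KPsi}.
So Theorem~\ref{tropp} applies with $\sigma=o(1)$, and
\[
\mathbb E\|S(g)^p\|^2/p!\le n(p/25)^p/p!\le n(e/25)^p\le1 .
\]
Hence $\tr K^{2p}=O(p^4)$.
Since $K-K^{2p}\le2p(K-K^2)$, the lemma follows from \eqref{KK}.
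\end{proof}

\begin{lemma}\label{approx}
We have $\|\Psi'\|_\infty=o(1)$ and $\|\widehat{\Psi'}\|_\infty=o(1)$.
\end{lemma}
\begin{proof}
Put $Y_i=P_i-w_i$, so that $\|Y_i\|=O(\eta)$. Then $\Psi'=\Phi_1-\Phi_2$, where
\[
\Phi_1=K+kE_0+\sum_i\kb{Y_i}{Y_i},\qquad\Phi_2=\sum_i\bigl(\kb{P_i}{Y_i}+\kb{Y_i}{P_i}\bigr).
\]
Since $\|\sum P_i\|_\infty=O(1)$, the Cauchy--Schwarz inequality gives $\|\Phi_2^\sharp\|_\infty=O(\eta)$ and $\|\widehat\Phi_2\|_\infty=O(\eta)$.
Since $\Phi_1\ge0$, we have $\|\Phi_1^\sharp X\|_1\le\|X\|_\infty\tr\Phi_1$, and $\tr\Phi_1=O(\log^4d)$.
For unit $X$, flatness and Lemma~\ref{nospike} now give
\[
\|\Psi'X\|^2=\ip{\Psi'X}{\Phi_1^\sharp X-\Phi_2^\sharp X}=O(\eta^{1/8}\log^4d).
\]
This proves the first assertion.

By \eqref{KPsi} and this estimate, $\|\widehat K\|_\infty^2\le\|K\|^2\le\|K\|_\infty\tr K=o(1)$.
By Lemma~\ref{bessel}, $\|\sum Z_i\otimes Z_i\|^2\le O(\eta^2)\sum\|Z_i\|^2=O(\eta^2)$.
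As $\|Y_i-Z_i\|_\infty=O(\eta^2)$, it follows that $\|\sum Y_i\otimes Y_i\|_\infty=O(\eta)$.
Finally $\widehat E_0=I/d$, so $\|\widehat\Phi_1\|_\infty=o(1)$.
\end{proof}

\begin{lemma}\label{count}
We have $N\le kd$.
\end{lemma}
\begin{proof}
Let $I+C$ be the Gram matrix of the $P_i$.
The entries of $C$ are nonnegative and $O(1/d)$, so $\|C\|=O(1)$.
By Lemma~\ref{approx}, $C$ has one eigenvalue $k-1+o(1)$, then $n$ eigenvalues $o(1)$, and $r=N-n-1$ eigenvalues $-1+o(1)$.
In particular $r=O(1)$.
Orthonormal eigenvectors $u$ for the $r+1$ eigenvalues away from zero have entries $O(\eta)$, by the eigenvalue equation.

Fix $\varepsilon>0$.
Partition the indices into a bounded number of cells, on each of which every $\sqrt N\,u$ varies by at most $\varepsilon$.
Let $\Pi$ average over the cells, so that $\|\Pi u\|^2\ge1-\varepsilon^2$.
Since $\Pi$ has bounded rank and nonnegative entries,
\[
0\le\tr\Pi C\le k-1-r(1-\varepsilon^2)+o(1).
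\]
For small $\varepsilon$ this gives $r\le k-1$, that is, $N\le kd$.
\end{proof}

\section{Exact completion}
We now assume all of \eqref{hypR}.
By Lemma~\ref{approx}, the Gram matrix of the $x_i\otimes x_i$ has at least $kd$ eigenvalues $\ge\delta/2$.
By Lemma~\ref{count}, $N=kd$, and so all its eigenvalues are at least $\delta/2$.

\begin{lemma}\label{opt}
There are vectors $y_i$ with $\sum\|y_i-x_i\|^2=O(\eta^2)$ such that $p_i=y_iy_i^*$ and $\Delta=\Psi-\sum\kb{p_i}{p_i}$ satisfy
\[
\|\Delta\|_\infty=o(1)\qquad\text{and}\qquad(\Delta p_i)\,y_i=0\quad(1\le i\le N).
\]
\end{lemma}
\begin{proof}
Let $y_i=x_i+h_i$ with $\ip{x_i}{h_i}$ real, and put $h^2=\sum\|h_i\|^2\le1$ and $\tau_i=h_ix_i^*+x_ih_i^*$.
Then $\Delta=\Psi'-\Lambda-\rho$, where
\[
\Lambda=\sum_i\bigl(\kb{P_i}{\tau_i}+\kb{\tau_i}{P_i}\bigr),\qquad\|\Lambda\|=O(h),\qquad\|\rho\|_1=O(h^2).
\]
We have
\[
\|\Lambda\|^2=2\sum_{i,j}\bigl(\ip{P_i}{P_j}\ip{\tau_i}{\tau_j}+\ip{P_i}{\tau_j}\ip{P_j}{\tau_i}\bigr).
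\]
The terms with $i=j$ contribute at least $4h^2$.
By \eqref{coh}, the others contribute at most
\[
O(\eta^3)\sum_{i,j}\|h_i\|\|h_j\|+O(\eta^2)\sum_{i,j}|\ip{x_i}{h_j}|^2=O(\eta)h^2
\]
in absolute value. Next,
\[
(\Psi'P_i)x_i=\bigl(\tfrac{k-1}d-\zeta(x_i)^2\bigr)x_i-\sum_{j\ne i}|\ip{x_j}{x_i}|^2\ip{x_j}{x_i}x_j
\]
has norm $O(\eta^2)$, by \eqref{coh} and $\|\sum P_j\|_\infty=O(1)$.
Hence $\ip{\Psi'}\Lambda=O(\eta)h$.
Also $\ip{\Psi'}\rho=o(1)h^2$.
So there is a constant $h_0>0$ such that
\[
\|\Delta\|^2-\|\Psi'\|^2\ge h^2-O(\eta)h\qquad(h\le h_0).
\]
A minimizer of $\|\Delta\|$ on this ball has $h=O(\eta)$, and so it is interior.
The phases of the $y_i$ do not affect $\Delta$, so the minimizer is critical for all variations of the $y_i$.
This means that $(\Delta p_i)y_i=0$.
\end{proof}

The vectors $y_i$ inherit the estimates proved for the $x_i$.
Their norms are $1+O(\eta)$, their mutual inner products are $O(\eta)$, and $\|\sum p_i\|_\infty=O(1)$.
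The Gram matrix of the $y_i\otimes y_i$ is at least $\delta/3$.
Define $\mathsf Q,\mathsf Z:\C^N\to M_d$ by $\mathsf Qe_i=E_Up_i$ and $\mathsf Ze_i=E_\perp p_i$.
Then $\|\mathsf Z\|_\infty=O(\eta)$, and
\begin{equation}\label{blocks}
E_\perp\Delta E_\perp=-\mathsf Z\mathsf Z^*,\qquad E_U\Delta E_\perp=-\mathsf Q\mathsf Z^*.
\end{equation}
Put $\omega(v,w)^2=\sum_i|\ip{y_i}v\ip{y_i}w|^2$.
Since $\|\Delta\|_\infty=o(1)$, vectors $v,w$ of bounded norm satisfy
\begin{equation}\label{omega}
\|E_U(vw^*)\|\le\omega(v,w)+o(1).
\end{equation}
In particular,
\begin{equation}\label{tangent}
\|E_U(wy_i^*)\|=o(1)\qquad\text{for unit }w\perp y_i .
\end{equation}

Write $\varepsilon=\|\Delta\|$. We shall show that $\varepsilon=0$.
The next lemma is where the gap $\delta$ is needed.

\begin{lemma}\label{spread}
For every real unit vector $\alpha$, we have $\|\mathsf Z\alpha\|_\infty\le o(1)\sqrt\varepsilon$.
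\end{lemma}
\begin{proof}
Let $v,w$ have bounded norm, and put $\omega=\omega(v,w)$.
By the lower bound on the Gram matrix, $v\otimes w$ is within $O(\omega)$ of a vector $q$ orthogonal to all $y_i\otimes y_i$.
For this vector, $\ip q{\widehat\Delta q}=\ip q{Rq}\ge0$.
So \eqref{flat} gives $\ip{vw^*}{\Delta(vw^*)}\ge-O(\omega)\varepsilon$.
Comparing this with \eqref{blocks} and \eqref{omega}, we obtain
\begin{equation}\label{good}
\|\mathsf Z^*(vw^*)\|^2\le\bigl(O(\omega)+o(1)\bigr)\varepsilon .
\end{equation}

Now let $w$ be any unit vector, and fix $s>0$.
The set $\mathcal I=\{i:|\ip{y_i}w|>s\}$ has $O(s^{-2})$ elements.
Put $w'=\sum_{i\in\mathcal I}\ip{y_i}wy_i$ and $w''=w-w'$.
Both have norm $O(1)$, and $|\ip{y_i}{w''}|\le s+o(1)$ for all $i$.
Write
\[
ww^*=w''w^*+w'w''^*+w'w'^* .
\]
To the first two terms, \eqref{good} applies with $\omega=O(s)$.
The third is a combination of $O(s^{-4})$ matrices $y_iy_j^*$ with bounded coefficients.
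For $i\ne j$, \eqref{good} applies with $\omega=O(\eta)$.
For $i=j$, we have $\|\mathsf Z^*p_i\|=\|\mathsf Z^*\mathsf Ze_i\|=O(\eta)\sqrt\varepsilon$, because $\|\mathsf Z\|_\infty^2\le\varepsilon$.
Hence $\|\mathsf Z^*(ww^*)\|\le(O(\sqrt s)+o(1))\sqrt\varepsilon$.
Since $s$ is arbitrary and $\mathsf Z\alpha$ is Hermitian, the lemma follows.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
For every integer $k\ge2$ and every $\delta>0$ there is $d_0$ with the following property.
If $d\ge d_0$ and a $k$-residual in $M_d$ satisfies \eqref{hypR}, then $U$ contains exactly $kd$ rank-one orthogonal projections $u_iu_i^*$, and
\[
\Psi=\sum_{i=1}^{kd}c_i\kb{u_iu_i^*}{u_iu_i^*},\qquad c_i=1+O(\eta).
\]
\end{theorem}
\begin{proof}
We split $\Delta$ into two parts, and show that $\sharp$ moves them to nearly orthogonal positions.

\emph{The block on $U^\perp$.}
Since $\|\mathsf Q\mathsf Q^*-\Psi\|_\infty=o(1)$, the map $\mathsf Q$ is onto $U$, and its nonzero singular values are at least $1/2$.
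Its kernel has a real orthonormal basis $\alpha_1,\dots,\alpha_{k-1}$.
By \eqref{blocks}, the restriction of $\mathsf Z$ to $(\ker\mathsf Q)^\perp$ has Hilbert--Schmidt norm at most $2\varepsilon$.
Thus, with $X_j=\mathsf Z\alpha_j$,
\[
E_\perp\Delta E_\perp=-\Xi+O(\eta)\varepsilon,\qquad\Xi=\sum_{j=1}^{k-1}\kb{X_j}{X_j}.
\]
Here $\|X_j\|\le\sqrt\varepsilon$, and $\|X_j\|_\infty\le o(1)\sqrt\varepsilon$ by Lemma~\ref{spread}.

\emph{The other blocks.}
Put $J=\frac12E_U+E_\perp$ and $L=\mathrm{id}-(1-\frac1k)E_0$.
Then $\Delta-E_\perp\Delta E_\perp=E_U\Delta J+J\Delta E_U$, and $E_U=\Psi L=\sum\kb{p_i}{Lp_i}+\Delta L$.
With the Hermitian matrices $B_i=J\Delta Lp_i$, we obtain
\begin{equation}\label{split}
\Delta=\Theta-\Xi+o(1)\varepsilon,\qquad\Theta=\sum_i\bigl(\kb{p_i}{B_i}+\kb{B_i}{p_i}\bigr).
\end{equation}
Both $\sum\|B_i\|^2$ and $\sum\|\Delta p_i\|^2$ are $O(\varepsilon^2)$. We claim that
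\begin{equation}\label{By}
\sum_i\|B_iy_i\|^2=o(1)\varepsilon^2 .
\end{equation}
Indeed, $Lp_i-p_i$ is a multiple $O(1/d)$ of $I$, which contributes $O(\eta^2\varepsilon^2)$ to this sum.
By Lemma~\ref{opt}, $(J\Delta p_i)y_i=-\frac12(E_U\Delta p_i)y_i$, and
\[
\ip w{(E_U\Delta p_i)y_i}=\ip{E_U(wy_i^*)}{\Delta p_i}.
\]
For unit $w\perp y_i$, this is $o(1)\|\Delta p_i\|$ by \eqref{tangent}.
For $w=y_i$, it equals $-\ip{\mathsf Ze_i}{\Delta p_i}=O(\eta)\|\Delta p_i\|$.
This proves \eqref{By}.

\emph{Use of flatness.}
We have $\ip\Phi{\Phi'^\sharp}=\tr(\widehat\Phi F\widehat{\Phi'})$ and $\tr(F(X\otimes Y))=\tr XY$. Hence
\begin{align*}
|\ip\Theta{\Theta^\sharp}|&\le4\sum_{i,j}|\ip{y_i}{y_j}|\,\|B_iy_j\|\,\|B_jy_i\|\\
&\le O(1)\sum_i\|B_iy_i\|^2+O(\eta)\sum_i\|B_i\|^2,\\
|\ip\Theta{\Xi^\sharp}|&\le2\sum_{i,j}\|X_jy_i\|^2\|B_i\|\le O(\varepsilon)\sum_j\|X_j\|_\infty\|X_j\|,\\
|\ip\Xi{\Xi^\sharp}|&\le\sum_{j,l}\|X_j\|_\infty^2\|X_l\|^2 .
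\end{align*}
All three are $o(1)\varepsilon^2$.
But $\Delta$ is flat, so \eqref{split} gives $\varepsilon^2=\ip\Delta{\Delta^\sharp}=o(1)\varepsilon^2$.
For large $d$ this forces $\Delta=0$.
The formula for $\Psi$ follows with $u_i=y_i/\|y_i\|$ and $c_i=\|y_i\|^4$, and it shows that $u_iu_i^*\in U$.

Finally, let $vv^*\in U$ with $\|v\|=1$.
By \eqref{near}, after a change of phase, $v=u_i\cos\beta+w\sin\beta$ with a unit $w\perp u_i$ and $\beta=O(\eta)$.
If $\beta\ne0$, then $U$ contains
\[
(vv^*-u_iu_i^*)/\sin\beta=wu_i^*+u_iw^*+O(\eta),
\]
contrary to \eqref{tangent}.
\end{proof}

\begin{corollary}\label{cor1}
Let $d\ge d_0(k,\delta)$, and let $d+1-k$ mutually unbiased bases of $\C^d$ satisfy \eqref{hyp}.
Then exactly $kd$ lines are unbiased to all the bases.
With weights $1+O(\eta)$ on these lines and weight $1$ on the basis vectors, the union is a weighted projective $2$-design.
\end{corollary}
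\begin{proof}
Apply Theorem~\ref{main} to the residual in Lemma~\ref{mub}, and use the formula for $R$ in the proof of that lemma.
\end{proof}

\begin{corollary}\label{cor2}
Let $\delta>0$, and let $d$ be sufficiently large.
For $d-1$ mutually unbiased bases of $\C^d$, the following are equivalent:
\begin{enumerate}
\item $\theta_1\le2$ and $\theta_{D-2d+1}\le2-\delta$.
\item They extend to a complete set by two bases whose transition matrix $H$ satisfies $\|H\circ H\|_\infty\le1-\delta$.
\end{enumerate}
\end{corollary}
\begin{proof}
Suppose that two bases complete the set.
Then $R$ is the sum of $xx^*\otimes xx^*$ over their vectors.
So $R\ge0$, and its $2d$ largest eigenvalues are $1\pm\sigma_j$, where the $\sigma_j$ are the singular values of $H\circ H$.
It is therefore enough to show that (1) implies the existence of a completion.

Take $u_i$ and $c_i$ from Theorem~\ref{main}. Taking traces gives $\sum c_i=2d$.
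The $2d$ vectors $\sqrt{c_i}\,\Psi^{-1/2}(u_iu_i^*)$ form a Parseval frame of $U$, and $\dim U=2d-1$.
Their Gram matrix is thus a projection of corank one.
Write its real unit null vector as $(s_i\sqrt{c_i/2d})_i$. Then
\begin{equation}\label{gram}
|\ip{u_i}{u_j}|^2=\frac{\delta_{ij}}{c_i}+\frac{1-s_is_j}{2d},\qquad\sum c_is_i=0,\qquad\sum c_i(s_i^2-1)=0 .
\end{equation}
In particular, $s_i^2=O(\sqrt d)$, and $s_is_j\le1$ for $i\ne j$.

At most one $s_i$ exceeds $1$, and at most one is below $-1$.
Hence $\sum_{|s_i|\le1}(1-s_i^2)=O(\sqrt d)$.
Together with $\sum c_is_i=0$, this shows that each sign occurs $(1+o(1))d$ times.
If $a=\max s_i>1$, then all other positive $s_i$ are at most $1/a$, and
\[
\sum_{s_i>0}c_i(s_i^2-1)\le(a^2-1)\Bigl(2-\frac d{2a^2}\Bigr)<0 .
\]
If $a\le1$, this sum is at most $0$.
The same holds for the sum over $s_i\le0$.
Since the total is $0$, every $s_i$ is $\pm1$.
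Now \eqref{gram} gives $c_i=1$, and it shows that the two signs define two mutually unbiased orthonormal bases.
\end{proof}

\section{Examples}
\begin{example}
Let $d$ be an odd prime power, and remove any $k$ bases from the complete set of Wootters and Fields \cite{WF}.
For any two of them, the evaluation of quadratic Gauss sums shows that $H\circ H$ is $d^{-1/2}$ times a unitary matrix.
So $R\ge0$ has $kd$ eigenvalues within $(k-1)\eta$ of $1$.
For large $d$, \eqref{hyp} holds with $\delta=1/2$.
\end{example}

\begin{example}
Let $d=m^2$ with $m\ge2$, and let $U=M_m\otimes I+I\otimes M_m$.
Then $R=(F_1+F_2)/m$, where $F_i$ flips the two copies of the $i$-th factor.
Since $F=F_1F_2$, the traceless part of $U$ is a $2$-residual.
On symmetric tensors, $R$ has eigenvalues $\pm2/m$, and $U$ contains no rank-one projection.
For $m=2$ this residual comes from three unextendible bases \cite{MBGW}.
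So a residual need not contain any of the required projections if no spectral assumption is made.
\end{example}

\begin{example}
Let $x_1,\dots,x_{2d-1}$ be an equiangular tight frame in $\C^d$.
Such frames exist whenever $2d-1$ is a prime power congruent to $3$ modulo $4$ \cite{Re}.
Let $U$ be the span of the $P_i=x_ix_i^*$.
Since $\ip{P_i}{P_j}=1/(2d)$ for $i\ne j$,
\[
\frac{2d}{2d-1}\sum_i\kb{P_i}{P_i}=E_W+2E_0 .
\]
Thus $W$ is a $2$-residual with $R\ge0$ and $\operatorname{rank}R\le2d-1$.
For large $d$, Lemma~\ref{points}(2) and the last paragraph of the proof of Theorem~\ref{main} show that the $P_i$ are the only rank-one orthogonal projections in $U$.
So positivity of $R$ alone does not force a $2$-residual to come from two bases.
\end{example}

We do not know whether the last two residuals arise from $d-1$ mutually unbiased bases in arbitrarily large dimensions.

\end{document}
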